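\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\sP}{\mathscr P}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Tc}{T^{\an}_\circ}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}

\title{Superabundant curves and the gluing of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Ranganathan's theorem that maps from smooth non-Archimedean curves to toric Artin fans realize all embedded tropical curves. The curve and the map are written down in charts, without logarithmic structures, deformation theory, or moduli spaces.
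\end{abstract}

\maketitle

\section{Introduction}

Fix dual lattices $M$ and $N$, and let $T=\operatorname{Spec}K[M]$ be the corresponding torus over a non-Archimedean field $K$. Taking valuations of characters gives the tropicalization map $\trop\colon T^{\an}\to N_\RR$. It sends an irreducible curve in $T$ to an \textit{embedded tropical curve}: a finite, connected, rational polyhedral complex $\sP\subset N_\RR$ of dimension $1$, whose edges $e$ have positive integer weights $\omega(e)$ that are balanced at each vertex. The realizability problem asks for a converse.

\begin{question}
Which embedded tropical curves come from algebraic curves?
\end{question}

\noindent
Plane tropical curves and trees always do~\cite{Mi05,NS06}. Superabundant curves, which move in families of larger than expected dimension, need not. There are already counterexamples of genus $1$ in $\RR^3$, see~\cite{Sp05,Sp14}.

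Ranganathan~\cite{R17} showed that the obstruction disappears if the target is changed. Let $X(\Delta)$ be a proper toric variety with torus $T$, and let $\Tc=\trop^{-1}(0)$ be the affinoid torus. The stack $[X(\Delta)^{\an}/\Tc]$ is the analytic form of the Artin fan $[X(\Delta)/T]$. By a theorem of Ulirsch~\cite{U17}, its topological space is the Kajiwara--Payne compactification $N(\Delta)$ of $N_\RR$.

We prove the main theorem of~\cite{R17} in the following form. Write $\overline\sP$ for $\sP$ together with one point at the end of each unbounded edge.

\begin{mainthm}
Let $\sP\subset N_\RR$ be an embedded tropical curve, and let $\Delta$ be any complete fan containing the rays of the recession fan of $\sP$. Let $K$ be any complete, algebraically closed, nontrivially valued non-Archimedean field whose value group contains the coordinates of the vertices of $\sP$. Then there are a smooth connected projective curve $C$ over $K$ and a morphism of analytic stacks
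\[
\varphi\colon C^{\an}\to[X(\Delta)^{\an}/\Tc]
\]
with topological image $\overline\sP$. Moreover, $\varphi$ maps a skeleton of $C$, marked at one point for each unbounded edge, homeomorphically onto $\overline\sP$. The expansion factor over each edge $e$ is $\omega(e)$.
\end{mainthm}

Suitable $K$ and $\Delta$ exist for every $\sP$, whether or not its edge lengths are rational. One can take the field of Hahn series $\CC(\!(t^\RR)\!)$, and subdivide any complete fan along the finitely many unbounded directions of $\sP$. The field is a power series field over $\CC$ in~\cite{R17}. Here it is chosen in advance, and may have positive or mixed characteristic.

The proof in~\cite{R17} builds a logarithmic map from a nodal curve and smooths it. It uses the logarithmic smoothness of the stack of prestable maps to the Artin fan~\cite{AW18} and the description of its minimal monoids~\cite{GS13}. It then takes generic fibers of stacks, and computes the image by functoriality of toroidal skeletons. The shortest later treatment that we know of the logarithmic part is due to Corrigan, Nabijou, and Simms~\cite[Section 1.5]{CNS}. They obtain the map on the nodal curve from the correspondence between maps to Artin fans and maps of cone complexes~\cite[Proposition 2.10]{ACGS}. One could also apply this correspondence to a semistable model chosen beforehand. On either route, one must still produce a degenerating curve, give it a logarithmic structure, pass to generic fibers, and compare skeletons.

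We instead glue $C^{\an}$ from open subsets of projective lines, one for each vertex, and observe that these charts already carry the map. The only existence theorem needed is the classical fact that a proper analytic curve is algebraic. It is applied to the source curve alone, and plays no part in constructing the map or finding its image.

The ingredients of the construction are known. Gluing along annuli to obtain a curve with prescribed skeleton is the non-Archimedean version of plumbing, and is used by Amini, Baker, Brugall\'e, and Rabinoff~\cite[Theorem 3.24]{ABBR}. The product formula at a vertex is the usual parametrization of a rational curve in a torus, as in~\cite{NS06,Sp14}, and such maps appear on the special fiber in~\cite{R17}. The local relation between harmonic functions and valuations of units is studied by Thuillier~\cite[Section 2.3]{Thu05} and by Gubler, Jell, and Rabinoff~\cite{GJR}. What we add is the observation that the plumbing equation makes the product formulas at adjacent vertices agree modulo $\Tc$, and that this proves the theorem.

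\subsection*{Terminology}
If $\sP$ is a line with no vertex, we place a vertex on it. For an edge $e$ at a vertex $v$, let $n_{v,e}\in N$ be $\omega(e)$ times the primitive vector pointing from $v$ along $e$. \textit{Balancing} means that $\sum_{e\ni v}n_{v,e}=0$ for each $v$. The rays of the \textit{recession fan} are the cones $\RR_{\geq0}\,n_{v,e}$ for unbounded $e$. Let $\ell_e\in(0,\infty]$ be the lattice length of $e$ divided by $\omega(e)$. If $e$ is bounded with endpoints $v$ and $w$, then $w=v+\ell_e n_{v,e}$ and $n_{w,e}=-n_{v,e}$, so
\begin{equation}\label{eq:edge}
v+s\,n_{v,e}=w+(\ell_e-s)\,n_{w,e}\qquad\text{for all } s\in\RR.
\end{equation}

\section{Discs, skeletons, and Artin fans}

Let $K$ be as in the Main Theorem, with valuation $\nu$ and valuation ring $R$. Its residue field is infinite and its value group is divisible. Analytic spaces are those of Berkovich~\cite{Ber90,Ber93}, and $\val_x$ denotes the valuation at a point $x$.

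\subsection{The projective line}\label{sec:line}
Let $z$ be the coordinate on $\PP^1$. For $a\in R$, consider the continuous function
\[
s_a\colon \PP^{1,\an}\to[0,\infty],\qquad s_a(x)=\max\{0,\val_x(z-a)\},
\]
which vanishes at $z=\infty$. The open disc $\{s_a>0\}$ depends only on the residue class of $a$. The complement of the Gauss point $\eta$ is the disjoint union of these discs, one for each residue class, and an open disc around $z=\infty$. Away from $z=\infty$, the ultrametric inequality gives
\begin{equation}\label{eq:ultra}
\val_x(z-a)=s_a(x)+\min\{0,\val_x(z)\}.
\end{equation}

For $s\in[0,\infty)$, let $\zeta_a(s)$ be the valuation $\sum b_i(z-a)^i\mapsto\min_i\{\nu(b_i)+is\}$, and put $\zeta_a(\infty)=a$. Then $\zeta_a$ is a continuous path from $\eta$ to $a$, and $s_a(\zeta_a(s))=s$.

\subsection{Curves and skeletons}\label{sec:skeleton}
We use the following analogue of the algebraicity of compact Riemann surfaces. It is a special case of the projectivity of proper analytic curves.

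\begin{theorem}[{\cite[Th\'eor\`eme 2]{FM86}; see also \cite[Theorem II.2.12]{PT}}]\label{thm:algebraic}
Let $Y$ be a compact, connected, Hausdorff $K$-analytic space that is covered by open sets isomorphic to open subsets of $\PP^{1,\an}$. Then $Y\cong C^{\an}$ for a smooth connected projective curve $C$ over $K$.
\end{theorem}

We recall the definition of a skeleton from~\cite[Sections 2 and 3]{BPR}. For $0<\ell\leq\infty$, the set $\{0<s_a<\ell\}$ is an open annulus, or a punctured disc if $\ell=\infty$. Its skeleton is the arc $\zeta_a((0,\ell))$, with $s$ as arc length. Now mark finitely many $K$-points of $C$. Suppose that $V\subset C^{\an}$ is a finite set of type $2$ points whose complement is a disjoint union of open discs and finitely many open annuli, with the marked points in distinct discs. The associated (completed) \textit{skeleton} is the union of $V$, the marked points, and the skeletons of the annuli and of the discs punctured at the marked points. It is a compact graph. If an edge is mapped to $N_\RR$ by $s\mapsto p+sn$ with $n\in N$, its \textit{expansion factor} is the lattice length of $n$.

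\subsection{Tropicalization and the quotient stack}\label{sec:stack}
Tropicalization extends to a continuous map from $X(\Delta)^{\an}$ to the compact Hausdorff space $N(\Delta)=\bigsqcup_{\sigma\in\Delta}N_\RR/\operatorname{span}(\sigma)$, see~\cite{Kaj08,Pay09}. If $n$ spans a ray $\rho\in\Delta$, then $v+sn$ converges, as $s\to\infty$, to the class of $v$ in the stratum of $\rho$. Thus each unbounded edge of $\sP$ has a limit in $N(\Delta)$. Two such edges with the same limit point in the same direction along the same line, so they overlap and are equal. Hence $\overline\sP$ is the closure of $\sP$ in $N(\Delta)$.

A morphism $Y\to[X(\Delta)^{\an}/\Tc]$ consists of a $\Tc$-torsor over $Y$ and an equivariant map from this torsor to $X(\Delta)^{\an}$. Our torsor will be trivial on an open cover. It is therefore a torsor both for the \'etale topology of~\cite{U17} and for the finer topology of~\cite{Yu18}. The words ``topological image'' in the Main Theorem refer to the following identification, which we use for no other purpose.

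\begin{theorem}[{\cite[Theorem 1.1]{U17}}]\label{thm:ulirsch}
The topological space of $[X(\Delta)^{\an}/\Tc]$ is naturally homeomorphic to $N(\Delta)$, in such a way that the quotient map from $X(\Delta)^{\an}$ becomes $\trop$.
\end{theorem}

\section{Proof of the Main Theorem}

Near one vertex, a tropical curve is the tropicalization of an explicit rational curve. The maps attached to adjacent vertices will usually disagree on the annulus where their domains meet, and correcting them is the hard part of the realizability problem. However, two maps to $T^{\an}$ with the same tropicalization differ by a map to $\Tc$. No correction is needed in order to glue them as maps to the quotient.

\subsection{Step I: A rational curve at each vertex}
Choose elements $a_e\in R$, indexed by the edges of $\sP$, with pairwise distinct residues. For each vertex $v$, choose $c_v\in T(K)$ with $\trop(c_v)=v$, and take a copy of $\PP^1$ with coordinate $z_v$ and Gauss point $\eta_v$. For $e\ni v$, write $s_{v,e}$ and $\zeta_{v,e}$ for the function $s_{a_e}$ and the path $\zeta_{a_e}$ on this copy. Define a rational map to $T$ by
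\[
f_v=c_v\prod_{e\ni v}(z_v-a_e)^{n_{v,e}},
\]
where $t\mapsto t^n$ denotes the cocharacter $n\in N$. As $X(\Delta)$ is proper, $f_v$ extends to a morphism $\PP^1\to X(\Delta)$.

Away from the points $a_e$ and $\infty$, equation~\eqref{eq:ultra} and balancing give
\[
\trop f_v(x)=v+\sum_{e\ni v}\val_x(z_v-a_e)\,n_{v,e}=v+\sum_{e\ni v}s_{v,e}(x)\,n_{v,e}.
\]
The discs $\{s_{v,e}>0\}$ are disjoint, so at most one term in the last sum is nonzero. Therefore
\begin{equation}\label{eq:local}
\trop f_v(x)=
\begin{cases}
v+s_{v,e}(x)\,n_{v,e} & \text{if } s_{v,e}(x)>0 \text{ for some } e\ni v,\\
v & \text{otherwise.}
\end{cases}
\end{equation}
By continuity this holds on all of $\PP^{1,\an}$, where $v+\infty\cdot n_{v,e}$ means the limit in $N(\Delta)$.

\subsection{Step II: Gluing the curve}
From the line attached to $v$, remove a closed disc for each bounded edge at $v$, leaving the connected open set
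\[
U_v=\{x\in\PP^{1,\an}: s_{v,e}(x)<\ell_e \text{ for all bounded } e\ni v\}.
\]
It contains the pairwise disjoint open annuli $A_{v,e}=\{0<s_{v,e}<\ell_e\}$, one for each bounded $e\ni v$.

Let $e$ be a bounded edge with endpoints $v$ and $w$. Since $w-v=\ell_e n_{v,e}$ and the value group is divisible, we can choose $q_e\in K$ with $\nu(q_e)=\ell_e$. The equation
\begin{equation}\label{eq:plumb}
(z_v-a_e)(z_w-a_e)=q_e
\end{equation}
defines an isomorphism $A_{v,e}\cong A_{w,e}$, under which $s_{w,e}=\ell_e-s_{v,e}$. Glue the $U_v$ along these isomorphisms~\cite[Proposition 1.3.3]{Ber93}. There is no cocycle condition to check, since the annuli in each chart are disjoint. We obtain an analytic space $Y$ with open cover $\{U_v\}$. Two distinct charts meet in one annulus if their vertices are adjacent, and are disjoint otherwise. No three charts meet.

By~\eqref{eq:edge} and~\eqref{eq:local}, we have
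\begin{equation}\label{eq:agree}
\trop\circ f_v=\trop\circ f_w\qquad\text{on } U_v\cap U_w.
\end{equation}
These maps therefore define a continuous map $\tau\colon Y\to N(\Delta)$. Let $S_v$ be the open star of $v$ in $\overline\sP$, consisting of $v$, the interiors of the edges at $v$, and the points at infinity of the unbounded ones. By~\eqref{eq:local} we have $\tau(U_v)=S_v$, each point being attained along one of the paths $\zeta_{v,e}$. Hence
\[
\tau(Y)=\overline\sP.
\]

We now check the hypotheses of Theorem~\ref{thm:algebraic}.
\begin{itemize}
\item \textit{$Y$ is connected}, because $\sP$ and all the $U_v$ are connected.
\item \textit{$Y$ is compact.} The subset of $U_v$ where $s_{v,e}\leq\ell_e/2$ for all bounded $e\ni v$ is closed in $\PP^{1,\an}$, and so is compact. These finitely many subsets cover $Y$, because $s_{v,e}+s_{w,e}=\ell_e$ on each overlap.
\item \textit{$Y$ is Hausdorff.} Points with different images under $\tau$ can be separated, since $N(\Delta)$ is Hausdorff. So can distinct points of one chart. Finally, suppose that $x\in U_v$ and $y\in U_w$ have the same image, with $v\neq w$. This image lies in $S_v\cap S_w$, hence in the interior of an edge $e$ from $v$ to $w$. By~\eqref{eq:local}, $y\in A_{w,e}\subset U_v$, so $x$ and $y$ lie in one chart.
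\end{itemize}
Thus $Y=C^{\an}$ for a smooth connected projective curve $C$.

\subsection{Step III: Gluing the map}
On an overlap $U_v\cap U_w$, both $f_v$ and $f_w$ take values in $T^{\an}$. By~\eqref{eq:agree}, their ratio $g_{vw}=f_v/f_w$ takes values in the affinoid domain $\trop^{-1}(0)=\Tc$, and so is a morphism to $\Tc$. Glue the trivial torsors $U_v\times\Tc$ by identifying $(x,t)$ over $U_v$ with $(x,t\,g_{vw}(x))$ over $U_w$. The equivariant maps $(x,t)\mapsto t\cdot f_v(x)$ agree under these identifications. They define a morphism
\[
\varphi\colon C^{\an}\to[X(\Delta)^{\an}/\Tc].
\]
On $U_v$, this morphism is $f_v$ followed by the quotient map. By Theorem~\ref{thm:ulirsch}, its underlying continuous map is $\tau$, whose image is $\overline\sP$.

\subsection{Step IV: Reading off the weights}
For each unbounded edge $e$, with vertex $v$, mark the point $z_v=a_e$ of $U_v$. By Section~\ref{sec:line}, the complement in $C^{\an}$ of the Gauss points $\eta_v$ is a disjoint union of open discs and of one annulus $A_{v,e}=A_{w,e}$ for each bounded edge. The marked points lie in distinct discs. We thus have a skeleton $\Sigma$, with a vertex $\eta_v$ for each vertex $v$ of $\sP$ and an edge for each edge $e$. The interior of that edge is parametrized by arc length as $\zeta_{v,e}(s)$, for $0<s<\ell_e$.

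By~\eqref{eq:local}, the map $\tau$ sends $\eta_v$ to $v$, sends each marked point to the corresponding point at infinity, and satisfies
\[
\tau(\zeta_{v,e}(s))=v+s\,n_{v,e}.
\]
So $\tau$ restricts to a continuous bijection from the compact space $\Sigma$ to the Hausdorff space $\overline\sP$, which is a homeomorphism. Its expansion factor over $e$ is the lattice length of $n_{v,e}$, namely $\omega(e)$. \qed

\begin{remark}
The construction displays the obstruction to lifting $\varphi$. Substituting~\eqref{eq:plumb} into $f_v/f_w$ gives, on the annulus of an edge $e$ from $v$ to $w$,
\[
g_{vw}=\frac{c_v\,q_e^{\,n_{v,e}}}{c_w}\prod_{e'\ni v,\ e'\neq e}(z_v-a_{e'})^{n_{v,e'}}\prod_{e'\ni w,\ e'\neq e}(z_w-a_{e'})^{-n_{w,e'}}.
\]
A lift of $\varphi$ to $X(\Delta)^{\an}$ is a section of the torsor of Step III. It exists exactly when $g_{vw}=h_w/h_v$ for some morphisms $h_v\colon U_v\to\Tc$, and it is then given by the maps $h_vf_v$.
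\end{remark}

\subsection*{Acknowledgements}
The theorem reproved here is Ranganathan's. In~\cite{R17}, he credits Dan Abramovich with the idea of realizing tropical curves by maps to the Artin fan.

\begin{thebibliography}{99}

\bibitem{ACGS} D.~Abramovich, Q.~Chen, M.~Gross, and B.~Siebert, \textit{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. 156 (2020), 2020--2075.

\bibitem{AW18} D.~Abramovich and J.~Wise, \textit{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018), 595--620.

\bibitem{ABBR} O.~Amini, M.~Baker, E.~Brugall\'e, and J.~Rabinoff, \textit{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015), Art.~7.

\bibitem{BPR} M.~Baker, S.~Payne, and J.~Rabinoff, \textit{On the structure of non-Archimedean analytic curves}, in Tropical and non-Archimedean geometry, Contemp. Math. 605, Amer. Math. Soc., 2013, 93--121.

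\bibitem{Ber90} V.~G. Berkovich, \textit{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{Ber93} V.~G. Berkovich, \textit{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem{CNS} G.~Corrigan, N.~Nabijou, and D.~Simms, \textit{Universality for tropical and logarithmic maps}, arXiv:2211.15719.

\bibitem{FM86} J.~Fresnel and M.~Matignon, \textit{Sur les espaces analytiques quasi-compacts de dimension $1$ sur un corps valu\'e complet ultram\'etrique}, Ann. Mat. Pura Appl. (4) 145 (1986), 159--210.

\bibitem{GS13} M.~Gross and B.~Siebert, \textit{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013), 451--510.

\bibitem{GJR} W.~Gubler, P.~Jell, and J.~Rabinoff, \textit{Forms on Berkovich spaces based on harmonic tropicalizations}, arXiv:2111.05741.

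\bibitem{Kaj08} T.~Kajiwara, \textit{Tropical toric geometry}, in Toric topology, Contemp. Math. 460, Amer. Math. Soc., 2008, 197--207.

\bibitem{Mi05} G.~Mikhalkin, \textit{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem{NS06} T.~Nishinou and B.~Siebert, \textit{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. 135 (2006), 1--51.

\bibitem{Pay09} S.~Payne, \textit{Analytification is the limit of all tropicalizations}, Math. Res. Lett. 16 (2009), 543--556.

\bibitem{PT} J.~Poineau and D.~Turchetti, \textit{Berkovich curves and Schottky uniformization}, arXiv:2010.09043.

\bibitem{R17} D.~Ranganathan, \textit{Superabundant curves and the Artin fan}, Int. Math. Res. Not. (2017), 1103--1115; arXiv:1504.08199.

\bibitem{Sp05} D.~E. Speyer, \textit{Tropical geometry}, PhD thesis, University of California, Berkeley, 2005.

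\bibitem{Sp14} D.~E. Speyer, \textit{Parameterizing tropical curves I: Curves of genus zero and one}, Algebra Number Theory 8 (2014), 963--998.

\bibitem{Thu05} A.~Thuillier, \textit{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}, PhD thesis, Universit\'e de Rennes 1, 2005.

\bibitem{U17} M.~Ulirsch, \textit{Tropicalization is a non-Archimedean analytic stack quotient}, Math. Res. Lett. 24 (2017), 1205--1237.

\bibitem{Yu18} T.~Y. Yu, \textit{Gromov compactness in non-archimedean analytic geometry}, J. Reine Angew. Math. 741 (2018), 179--210.

\end{thebibliography}

\end{document}
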